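\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\O}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{def-prop}[theorem]{Definition-Proposition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Kahn--Saks bound for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao extended the $1/3$-$2/3$ Conjecture from posets to convex subsets of finite Weyl groups, and proved that every such subset with at least two elements has balance constant at least $1/(2e^{12})$. We raise this uniform bound to $3/11$, the constant of Kahn and Saks for posets, and prove it for all finite Coxeter groups. For finite convex subsets of affine Weyl groups we prove the lower bound $1/4$, which is best possible.

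The proofs apply the Alexandrov--Fenchel inequality to \emph{weighted order polytopes} and sum the resulting estimates over the Coxeter diagram.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Balanced pairs in posets}
Choose a linear extension of a finite poset $P$ uniformly at random. The \emph{balance constant} $b(P)$ is the largest $b$ for which some two elements appear in each of their two possible orders with probability at least $b$. The $1/3$-$2/3$ Conjecture predicts that $b(P)\geq\frac13$ unless $P$ is a chain; see \cite{Brightwell} for its history.

The first positive lower bound was the constant $\frac3{11}\approx0.2727$ of Kahn and Saks \cite{KS}. Kahn and Linial \cite{KL} later found a shorter argument giving $1/(2e)$. Brightwell, Felsner, and Trotter \cite{BFT} reached $(5-\sqrt5)/10\approx0.2764$, and Aires, Chan, Pak, and Panova \cite{ACPP} have recently increased this by a very small absolute constant.

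\subsection{Balance constants of convex sets}
A subset $C$ of a Coxeter group $W$ is \emph{convex} if it contains every geodesic of the left Cayley graph whose endpoints it contains. All convex sets in this paper are finite and nonempty. For a positive root $\beta$, let $\delta_C(\beta)$ be the proportion of $w\in C$ for which $w\beta$ is negative, and put
\[
b(C)=\max_{\beta}\min\bigl(\delta_C(\beta),1-\delta_C(\beta)\bigr).
\]
This definition is due to Gaetz and Gao \cite{GG}. In the symmetric group a convex set is the set of linear extensions of a poset, and the two balance constants agree.

\begin{conj}[Gaetz--Gao \cite{GG}]\label{conj}
Every convex subset $C$ of a finite Weyl group with $|C|>1$ satisfies $b(C)\geq\frac13$.
\end{conj}

Gaetz and Gao proved this for intervals below fully commutative elements and for generalized semiorders. For arbitrary $C$ they adapted the argument of Kahn and Linial to obtain
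\[
b(C)\geq 1/(2e^{12})\approx 3\cdot10^{-6},
\]
with the better constants $1/(2e)\approx0.184$ in type $B_n$ and $1/(2e^4)\approx0.009$ in type $D_n$ \cite[\S5]{GG}. We know of no later improvement outside type $A$.

\subsection{Main results}

\begin{theorem}\label{thm:finite}
Let $W$ be a finite Coxeter group and let $C\subseteq W$ be convex with $|C|>1$. Then
\[
b(C)>\frac3{11}.
\]
\end{theorem}

\begin{theorem}\label{thm:affine}
Let $W$ be an affine Weyl group and let $C\subseteq W$ be a finite convex set with $|C|>1$. Then $b(C)\geq\frac14$, and this constant is best possible.
\end{theorem}

\begin{remark}
Conjecture~\ref{conj} remains open. In type $A$, Theorem~\ref{thm:finite} gives nothing beyond \cite{ACPP,BFT}. Its content is that all other types, including the non-crystallographic ones, satisfy a bound within $0.004$ of the best one known for posets.
\end{remark}

The strategy in \cite{GG,KL,KS} is to find one root of small average height and show that it is balanced. Outside type $A$ the relevant polytope has different scales in the directions of different simple roots, and the ratios of these scales enter the exponents in \cite{GG}. We instead measure each simple root at its own scale. An identity shows that the resulting normalized heights have mean at most $1$. If $C$ is badly balanced, then each of them is close to $1$ or larger, and a shortfall at one node of the diagram is outweighed by a surplus at others.

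Section~\ref{sec:background} fixes notation. Section~\ref{sec:AF} proves an estimate for polytopes, using mixed volumes in the manner of Stanley \cite{Stanley} and of Kahn and Saks. Section~\ref{sec:weighted} introduces weighted order polytopes and applies the estimate to them. Theorems~\ref{thm:finite} and~\ref{thm:affine} are proven in Sections~\ref{sec:finite} and~\ref{sec:affine}, and Section~\ref{sec:examples} gives equality cases. The numerical input is collected in Tables~\ref{tab:finite} and~\ref{tab:affine}, where each row records two inequalities between rational numbers.

\section{Background on Coxeter groups and convex bodies}\label{sec:background}

\subsection{Root systems}
Our references are \cite{Humphreys,Kac}. Let $W$ be an irreducible finite or affine Coxeter group with simple reflections $s_i$, indexed by the nodes $i$ of its diagram. Let $V$ be the real vector space with basis the simple roots $\alpha_i$. Write $\omega_i^\vee\in V^*$ for the dual basis and $\alpha_i^\vee\in V^*$ for the simple coroots, so that
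\[
s_i\beta=\beta-\langle\beta,\alpha_i^\vee\rangle\alpha_i,\qquad s_iv=v-\langle\alpha_i,v\rangle\alpha_i^\vee\qquad(\beta\in V,\ v\in V^*).
\]
We use a crystallographic root system for finite Weyl groups, the real roots of the untwisted affine root system for affine Weyl groups, and the standard geometric representation otherwise. Let $[\beta]_j=\langle\beta,\omega_j^\vee\rangle$. A point $v\in V^*$ is \emph{dominant} if $\langle\alpha_i,v\rangle\geq0$ for all $i$. The dominant points form the closed fundamental chamber $R$, which meets each $W$-orbit at most once. We need two standard facts.
\begin{itemize}
\item[(R1)] Every nonzero coefficient $[\beta]_j$ of a root has absolute value at least $1$. In particular, $\langle\alpha_i,\alpha_j^\vee\rangle\leq-1$ for adjacent nodes $i,j$.
\item[(R2)] For $v\in R$, the vector $v-wv$ is a nonnegative combination of the $\alpha_j^\vee$. If $W$ is finite, $v$ is interior to $R$, and $s_j$ occurs in a reduced word for $w$, then the coefficient of $\alpha_j^\vee$ is positive.
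\end{itemize}
In the crystallographic cases (R1) is integrality. Otherwise it follows from the induction in \cite[\S5.4]{Humphreys}, which writes a positive root $w\alpha_i$, $w\neq\id$, as a combination of positive roots $w'\alpha_i,w'\alpha_j$ with $w'$ shorter than $w$. The coefficients have the form $\sin(k\pi/m)/\sin(\pi/m)$ with $0\leq k\leq m$, and so are $0$ or at least $1$. Fact (R2) follows by telescoping along a reduced word.

\subsection{Convex sets}
We recall some properties going back to Tits \cite{Tits}; see also \cite[\S2]{GG} and, for affine groups, \cite{LP}. The convex sets are those defined by prescribing the sign of $w\beta$ for $\beta$ in some set of roots. If $C$ is convex, then $\bigcup_{w\in C}w^{-1}R$ is a convex cone. Right translation preserves convexity and balance constants. A convex subset of $W_1\times W_2$ is a product $C_1\times C_2$ of convex sets, with balance constant $\max(b(C_1),b(C_2))$. Hence both theorems reduce to irreducible groups.

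Suppose that $\id\in C$. Then $C$ is closed under deleting the first letter of a reduced word, so
\begin{equation}\label{eq:active}
s_i\in C\iff w\alpha_i<0\text{ for some }w\in C.
\end{equation}
We call the node $i$ \emph{active} when this holds.

\subsection{Two geometric inequalities}

\begin{theorem}[Alexandrov--Fenchel; see {\cite[\S7.3]{Schneider}}]\label{thm:AF}
For nonempty compact convex sets $A,B\subseteq\R^n$ there are numbers $V_0,\ldots,V_n\geq0$ with
\[
\Vol((1-t)A+tB)=\sum_{k=0}^nV_k\binom nk t^k(1-t)^{n-k}\qquad(0\leq t\leq1),
\]
and they are log-concave: $V_k^2\geq V_{k-1}V_{k+1}$ for $0<k<n$.
\end{theorem}

\begin{theorem}[Gr\"unbaum \cite{Grunbaum}]\label{thm:Gr}
A closed half-space containing the centroid of a convex body contains at least $1/e$ of its volume.
\end{theorem}

\section{A bound for polytopes via Alexandrov--Fenchel}\label{sec:AF}

\subsection{Randomized heights}
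In this section $Q\subseteq\R^r$ is a convex polytope which is a union of $r$-simplices $Q_w$, indexed by a finite set $C$. The simplices have equal volumes and disjoint interiors, and each has $0$ as a vertex. Let $\beta$ be a nonzero linear functional, and let $z_1(w),\ldots,z_r(w)$ be its values at the other vertices of $Q_w$. We assume that, for each $w$, these values all lie in $\{0\}\cup[1,\infty)$ or all lie in $\{0\}\cup(-\infty,-1]$.

Define a random nonzero integer $N$ as follows. Choose $w\in C$ uniformly. For each $j$ with $z_j(w)\neq0$, take an independent geometric variable $G_j\in\{1,2,\ldots\}$ of mean $|z_j(w)|$. Set $N=\pm\sum_jG_j$, with the sign of $\beta$ on $Q_w$. Thus $\E[N\mid w]=\sum_jz_j(w)$. Write $N^\pm=\max(\pm N,0)$.

\begin{lemma}\label{lem:logconcave}
Suppose that $\beta$ takes a positive value on $Q$. Then the sequences $\PP(N\leq k)$ and $\PP(N>k)$, for $k\geq0$, are log-concave. If $\beta$ also takes a negative value on $Q$, then $\PP(N=1)=\PP(N=-1)>0$.
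\end{lemma}
\begin{proof}
Fix $n>r$. Let $Q'\subseteq\R^n$ be the convex hull of $Q$ and the $n-r$ new unit vectors, on which we let $\beta$ vanish. Then $Q'$ is the union of the corresponding $n$-simplices $Q'_w$, and these again have equal volumes. Write $Q'_{\leq t}=Q'\cap\{\beta\leq t\}$. We claim that
\begin{equation}\label{eq:bernstein}
\frac{\Vol(Q'_{\leq t})}{\Vol(Q')}=\sum_{k=0}^n\PP(N\leq k)\binom nk t^k(1-t)^{n-k}\qquad(0<t<1).
\end{equation}

It suffices to prove this for one simplex. If $\beta\leq0$ on it, both sides equal $1$. Otherwise let $z_1,\ldots,z_m$ be the nonzero vertex values. The barycentric coordinates of a uniform point are proportional to independent standard exponential variables $E_1,\ldots,E_{n+1}$, so the left side is the probability that
\[
\sum_{j\leq m}(z_j-t)E_j\leq t\sum_{j>m}E_j.
\]
This is the probability that an independent Poisson process of rate $1/t$ has at most $n-m$ points in total in $m$ consecutive intervals of lengths $(z_j-t)E_j$. The numbers of points in these intervals, each increased by one, are independent geometric variables of means $z_j/t$. The same joint law describes the numbers of trials, with success probability $t$, needed to collect successively $G_1,\ldots,G_m$ successes. So the left side is the probability that $n$ such trials give at least $N$ successes, which proves \eqref{eq:bernstein}.

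Next we show that $Q'_{\leq t}=(1-t)Q'_{\leq0}+tQ'_{\leq1}$. The inclusion $\supseteq$ holds by convexity. For the other, note that no vertex of $Q'$ has $0<\beta<1$. So a vertex of $Q'_{\leq t}$ either lies in $Q'_{\leq0}$, or is the point at level $t$ on an edge of $Q'$ meeting both levels $0$ and $1$. In each case it lies in the Minkowski combination. Likewise $Q'_{\geq t}=(1-t)Q'_{\geq0}+tQ'_{\geq1}$. Theorem~\ref{thm:AF} and \eqref{eq:bernstein} now give both log-concavity statements, since $n$ is arbitrary.

Finally, if $\beta$ takes both signs, then its density under the uniform measure on $Q'$ is continuous and positive at $0$. Differentiating \eqref{eq:bernstein} shows that its value there is $n\PP(N=1)$. Replacing $\beta$ by $-\beta$ shows that this value is also $n\PP(N=-1)$.
\end{proof}

For parameters $\epsilon>0$ and $p\geq1$, define
\[
F_k(\sigma)=\epsilon\,(\sigma+p)\left(1+\frac1\sigma\right)^k.
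\]
The next proposition says that one distant vertex constrains the whole distribution of $N$, however few simplices contain that vertex.

\begin{prop}\label{prop:mean}
Let $p,q\geq1$ and suppose that $\max_Q\beta\geq p$.
\begin{itemize}
\item[(a)] If $\beta\geq0$ on $Q$, then $\E N\geq p$.
\item[(b)] Suppose that $\min_Q\beta\leq-q$ and $\delta\coloneqq\PP(N<0)\leq\epsilon$. Put $\sigma=\delta/\PP(N=-1)$. Then $\sigma\geq q$, and for every integer $k\geq0$,
\[
\E N^-\leq\delta\sigma,\qquad \E N^+\geq\epsilon\sigma+k+p-F_k(\sigma).
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $T_k=\PP(N>k)$. A simplex with a vertex value at least $p$ gives $T_k\geq|C|^{-1}(1-1/p)^k$. If $p>1$, then the ratios $T_{k+1}/T_k$ are defined and nonincreasing, so none of them is less than $1-1/p$. Thus, for any $p\geq1$,
\begin{equation}\label{eq:tail}
T_{k+1}\geq(1-1/p)T_k\qquad\text{and}\qquad\sum_{j\geq k}T_j\geq pT_k.
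\end{equation}
As $\E N^+=\sum_{j\geq0}T_j$, this proves (a).

In (b), the log-concave sequence $\PP(N<-k)$ starts at $\delta$ and has first ratio $1-1/\sigma$. So its sum $\E N^-$ is at most $\delta\sigma$, and \eqref{eq:tail} for $-\beta$ gives $\sigma\geq q$. The log-concave sequence $\PP(N\leq k)$ starts at $\delta$ and has first ratio $1+1/\sigma$, so $T_j\geq1-\epsilon(1+1/\sigma)^j$. Substituting this into $\E N^+\geq\sum_{j<k}T_j+pT_k$ completes the proof.
\end{proof}

\subsection{Certified bounds}
We now remove the unknown $\sigma$. From here on $0<\epsilon\leq\frac3{11}$.

\begin{defin}
Let $q\geq1$ and $1\leq p\leq5$. A number $H$ is \emph{certified for $(q,p)$} if there is an integer $k\geq1$ such that $u\coloneqq k+p-H$ satisfies
\[
F_k(q)\leq u\qquad\text{and}\qquad F_k(u)\leq u.
\]
\end{defin}

\begin{lemma}\label{lem:certificate}
If $H$ is certified for $(q,p)$, then for each $\sigma\geq q$ there is an integer $l\geq1$ with $l+p-F_l(\sigma)\geq H$.
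\end{lemma}
\begin{proof}
We first show that, for $l\geq1$ and $v>0$,
\begin{equation}\label{eq:shift}
F_l(v)\leq v\implies F_{l+1}(v+1)\leq v+1.
\end{equation}
Put $m(v)=1/\log(1+1/v)$, $y(v)=v/(\epsilon(v+p))$, and $\kappa=m\log y$. Then $F_l(v)\leq v$ means that $\kappa(v)\geq l$. So it is enough to show that $\kappa'\geq1$ wherever $\kappa\geq1$, that is, wherever $y\geq1+1/v$. The inequality $\log(1+x)\leq x/\sqrt{1+x}$ gives $m\geq\sqrt{v(v+1)}$, and hence $m'=m^2/(v(v+1))\geq1$. Since $\epsilon y<1$, at such a point we have
\[
\kappa'=m'\log y+\frac mv(1-\epsilon y)\geq\log y+(1-\epsilon y)\sqrt{1+1/v}.
\]
This is at least $1$ if $y\geq e$. It is also at least $1$ if $\frac{11}7\leq y\leq e$, because then $\log y\geq\frac3{11}y$. Suppose that $y<\frac{11}7$. Then $v\leq\frac34p\leq\frac{15}4$, so $\sqrt{1+1/v}\geq\frac98$. Moreover $y\geq\frac43$, since otherwise $v<\frac47p<3$ and $y\geq1+1/v>\frac43$. Therefore
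\[
\kappa'\geq\log y+\tfrac98\left(1-\tfrac3{11}y\right)\geq\log\tfrac43+\tfrac{63}{88}>1,
\]
and \eqref{eq:shift} follows.

Each $F_l$ is convex on $(0,\infty)$. So if $q\leq\sigma\leq u$ we may take $l=k$. For $j\geq0$, \eqref{eq:shift} gives $F_{k+j}(u+j)\leq u+j$. It follows that $F_{k+j+1}\leq u+j+1$ at both endpoints of $[u+j,u+j+1]$, and on this interval we may take $l=k+j+1$.
\end{proof}

Tables~\ref{tab:finite} and~\ref{tab:affine} list the certified bounds we use. The column $M$ is $\max(F_k(q),F_k(u))$, rounded up, and $M\leq u$ in every row. In addition,
\begin{equation}\label{eq:half}
\text{for $\epsilon=\tfrac14$, the number $\tfrac{1+p}2$ is certified for $(1,p)$.}
\end{equation}
Indeed, $F_1(\sigma)=\frac14(1+p+\sigma+p/\sigma)\leq\frac{1+p}2$ for $1\leq\sigma\leq p$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}
\hline
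$(q,p)$&$H$&$k$&$u$&$M$&$(q,p)$&$H$&$k$&$u$&$M$\\\hline
$(1,1)$&0.9&1&1.1&1.0934&$(3/2,1)$&1.1&2&1.9&1.8940\\
$(1,3/2)$&1.136&1&1.364&1.3637&$(4/3,4/3)$&1.1&2&$2.2\overline{3}$&2.2273\\
$(1,2)$&1.363&1&1.637&1.6364&$(3/2,3/2)$&1.227&2&2.273&2.2728\\
$(1,5)$&2.72&1&3.28&3.2728&$(2,2)$&1.545&2&2.455&2.4546\\
$(5/4,5/3)$&1.23&1&$1.43\overline{6}$&1.4355&$(5/2,5/2)$&1.825&2&2.675&2.6728\\
$(4/3,2)$&1.4&1&1.6&1.5955&$(3,2)$&1.767&3&3.233&3.2324\\
$(5/3,5/2)$&1.67&1&1.83&1.8263&$(3,3)$&2.121&3&3.879&3.8788\\
$(3/2,3)$&1.95&1&2.05&2.0492&$(3,3/2)$&1.62&4&3.88&3.8788\\
$(2,4)$&2.5&1&2.5&2.4819&$(5,5)$&3.34&4&5.66&5.6553\\
$(5/2,5)$&3.1&1&2.9&2.8975&&&&&\\\hline
\end{tabular}
\smallskip
\caption{Certified bounds for $\epsilon=3/11$.}\label{tab:finite}
\end{table}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}
\hline
$(q,p)$&$H$&$k$&$u$&$M$&$(q,p)$&$H$&$k$&$u$&$M$\\\hline
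$(4/3,4/3)$&1.28&2&$2.05\overline{3}$&2.0417&$(3,5)$&3.44&2&3.56&3.5556\\
$(3/2,3/2)$&1.41&2&2.09&2.0834&$(3,3)$&2.44&3&3.56&3.5556\\
$(2,2)$&1.75&2&2.25&2.25&$(4,4)$&3.1&4&4.9&4.8829\\
$(2,3)$&2.18&2&2.82&2.8125&$(6,5)$&4.06&6&6.94&6.9345\\\hline
\end{tabular}
\smallskip
\caption{Certified bounds for $\epsilon=1/4$.}\label{tab:affine}
\end{table}

\section{Weighted order polytopes}\label{sec:weighted}

\subsection{The construction}
A \emph{weighting} assigns a number $c_i\in(0,1]$ to each node so that the vector $\lambda=\sum_ic_i\alpha_i$ satisfies
\[
\lambda_j\coloneqq\langle\lambda,\alpha_j^\vee\rangle\geq0\qquad\text{for all }j.
\]
Weightings exist: rescale the sum of the positive roots if $W$ is finite, or the null root if $W$ is affine. Put $\mu_i=1/c_i$, and let
\[
Q_w=w^{-1}\{v\in R\mid\langle\lambda,v\rangle\leq1\}.
\]
This is the simplex whose vertices are $0$ and the points $\mu_jw^{-1}\omega_j^\vee$.

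\begin{def-prop}
For convex $C\subseteq W$, the union $\O_c(C)=\bigcup_{w\in C}Q_w$ is a convex polytope, the \emph{weighted order polytope} of $C$. Together with any root $\beta$ it satisfies the hypotheses of Section~\ref{sec:AF}, with $z_j(w)=\mu_j[w\beta]_j$.
\end{def-prop}
\begin{proof}
By (R2), $\langle\lambda,wv\rangle\leq\langle\lambda,v\rangle$ for $v\in R$ and $w\in W$. Hence $\O_c(C)$ is the intersection of the convex cone $\bigcup_{w\in C}w^{-1}R$ with the half-spaces $\{v\mid\langle\lambda,wv\rangle\leq1\}$ for $w\in W$. Being a convex finite union of simplices, it is a polytope. The simplices have equal volumes since $\det w=\pm1$. The condition on the $z_j(w)$ follows from (R1) and $\mu_j\geq1$.
\end{proof}

\begin{remark}
Taking $\lambda$ proportional to the highest root or the highest short root gives, up to scaling, the two polytopes of \cite[\S5]{GG}, and the proof of convexity is the one given there.
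\end{remark}

The following use of Gr\"unbaum's theorem appears for posets in \cite{KL}.

\begin{lemma}\label{lem:center}
If $b(C)<1/e$, then after a right translation we have $\id\in C$ and $\delta_C(\beta)\leq b(C)$ for every positive root $\beta$.
\end{lemma}
\begin{proof}
Fix any weighting. The centroid of $\O_c(C)$ lies in $Q_w$ for some $w\in C$. After replacing $C$ by $Cw^{-1}$, it lies in $Q_{\id}\subseteq R$. By Theorem~\ref{thm:Gr}, every positive root then has $1-\delta_C(\beta)\geq1/e>b(C)$, which forces $\delta_C(\beta)\leq b(C)$.
\end{proof}

\subsection{Excesses}
For the rest of this section we fix a weighting and assume that $\id\in C$ and $\delta_C(\alpha_i)\leq\epsilon$ for all $i$. With $\mu=\sum_j\mu_j\omega_j^\vee$, define the \emph{mean height} and the \emph{excess} of a node by
\[
h_i=\frac1{|C|}\sum_{w\in C}\langle w\alpha_i,\mu\rangle,\qquad\chi_i=c_ih_i-1.
\]
If $N_i$ is the variable of Section~\ref{sec:AF} for $\beta=\alpha_i$, then $h_i=\E N_i$. When $W$ is finite, we also define numbers $d_j$ by
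\[
\frac1{|C|}\sum_{w\in C}(\mu-w^{-1}\mu)=\sum_jd_j\alpha_j^\vee.
\]
In type $A$ with unit weights, these are partial sums of the displacements used in \cite{ACPP}. Statements below involving the $d_j$ refer only to finite $W$.

\begin{lemma}\label{lem:identity}
If $W$ is affine, then $\sum_i\chi_i=0$. If $W$ is finite, then
\begin{gather}
h_i=\mu_i-\sum_j\langle\alpha_i,\alpha_j^\vee\rangle d_j,\label{eq:local}\\
\sum_i\chi_i+\sum_j\lambda_jd_j=0.\label{eq:global}
\end{gather}
Moreover $d_i\geq\E N_i^-\geq0$, and $d_i>0$ if $s_i$ occurs in some element of $C$.
\end{lemma}
\begin{proof}
In the affine case $\lambda$ must be a multiple of the null root \cite[Theorem~4.3]{Kac}. It is thus $W$-invariant, so $\sum_ic_ih_i=\langle\lambda,\mu\rangle$, which is the number of nodes. In the finite case, pairing the definition of the $d_j$ with $\alpha_i$ and with $\lambda$ gives \eqref{eq:local} and \eqref{eq:global}.

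Let $D_i(w)$ be the coefficient of $\alpha_i^\vee$ in $\mu-w^{-1}\mu$. By (R2), both $D_i(w)$ and $D_i(ws_i)=D_i(w)+\langle w\alpha_i,\mu\rangle$ are nonnegative. Thus $D_i(w)\geq\max(0,-\langle w\alpha_i,\mu\rangle)$, and averaging gives $d_i\geq\E N_i^-$. The last claim follows from (R2).
\end{proof}

Let $p_i$ and $-q_i$ be the maximum and minimum of $\alpha_i$ on $\O_c(C)$. By \eqref{eq:active}, $q_i>0$ exactly when $i$ is active. The vertices of $Q_{\id}$, $Q_{s_i}$, and $Q_{s_j}$ show that
\begin{equation}\label{eq:reach}
\begin{aligned}
p_i&\geq\mu_i&&\text{always},\\
q_i&\geq\mu_i&&\text{if $i$ is active},\\
p_i&\geq|\langle\alpha_i,\alpha_j^\vee\rangle|\,\mu_j\geq\mu_j&&\text{if $j$ is an active neighbor of $i$}.
\end{aligned}
\end{equation}

\begin{cor}\label{cor:node}
If $i$ is inactive, then $h_i\geq p_i$, and in particular $\chi_i\geq0$. If $q_i\geq q$, $p_i\geq p$, and $H$ is certified for $(q,p)$, then
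\[
h_i\geq H\qquad\text{and}\qquad h_i+d_i\geq H+\epsilon q.
\]
Here $h_i>H$ if $\delta_C(\alpha_i)<\epsilon$.
\end{cor}
\begin{proof}
The first statement is Proposition~\ref{prop:mean}(a). For the others, part (b) and Lemma~\ref{lem:certificate} give $\E N_i^+\geq H+\epsilon\sigma$ and $\E N_i^-\leq\delta_C(\alpha_i)\sigma$ with $\sigma\geq q$, while $h_i+d_i\geq\E N_i^+$ by Lemma~\ref{lem:identity}.
\end{proof}

We will use \eqref{eq:reach} and Corollary~\ref{cor:node} constantly, naming a row of the tables by its pair $(q,p)$.

\subsection{Nodes of weight one}
Row $(1,1)$ allows an excess of $-0.1$, which is too much to lose at every node of a long path. The remedy is a counting inequality of Kahn and Saks \cite{KS}, which we reprove in terms of roots.

\begin{lemma}\label{lem:KS}
Let $W$ be crystallographic and let $\epsilon=\frac3{11}$. Let $J$ be a set of nodes of weight $1$ inducing a path, or a cycle of length at least $4$, with all edge labels $3$. Let $i\in J$, and suppose that $\mu_j|[w\alpha_i]_j|$ is $0$ or at least $\frac32$ whenever $w\in C$ and $j\notin J$. Then $h_i\geq1$. If $i$ is active, then $h_i+d_i\geq1+\epsilon$, and $h_i>1$ provided $\delta_C(\alpha_i)<\epsilon$.
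\end{lemma}
\begin{proof}
We may assume that $i$ is active. Take $\delta$ and $\sigma$ as in Proposition~\ref{prop:mean}. As in Corollary~\ref{cor:node}, it suffices to show that $\E N_i^+\geq1+\epsilon\sigma$. If $p_i\geq\frac32$ or $\sigma\geq\frac32$, this follows from Proposition~\ref{prop:mean} and Lemma~\ref{lem:certificate}, using row $(1,\frac32)$ or $(\frac32,1)$. So assume that $p_i<\frac32$ and $q_i\leq\sigma<\frac32$. Then each root $w\alpha_i$ with $w\in C$ is supported on $J$ and has coefficients in $\{0,\pm1\}$, so $N_i$ is its ordinary height.

Let $a_k=\PP(N_i=k)$. We claim that $a_2\leq a_1+a_3$. Suppose that $w\in C$ and $w\alpha_i=\alpha_j+\alpha_{j'}$. If neither $s_jw$ nor $s_{j'}w$ were in $C$, then \eqref{eq:active} for $Cw^{-1}$ would show that $w'\alpha_i=w'w^{-1}(\alpha_j+\alpha_{j'})$ is positive for all $w'\in C$. This is impossible, as $i$ is active. So, after possibly exchanging $j$ and $j'$, we have $w=s_jw'$ with $w'\in C$ and $w'\alpha_i=\alpha_{j'}$. A given $w'$ arises in this way from at most two elements $s_jw'$ and $s_lw'$, where $j$ and $l$ are the neighbors of $j'$ in $J$. If it arises from both, then $s_js_lw'\in C$ by convexity, since $s_j$ and $s_l$ commute. This element sends $\alpha_i$ to $\alpha_j+\alpha_{j'}+\alpha_l$, so it has $N_i=3$ and determines $w'$. The claim follows.

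With $T_k=\PP(N_i>k)$ we have $T_0=1-\delta$ and $T_1=1-\delta-\delta/\sigma$. The claim gives $T_1=a_2+T_2\leq\delta/\sigma+2T_2$. Therefore
\[
\E N_i^+\geq T_0+T_1+T_2\geq\frac52-\epsilon\left(\frac52+\frac2\sigma\right)\geq1+\epsilon\sigma,
\]
where the last step uses $\sigma+2/\sigma\leq3$ for $1\leq\sigma\leq2$.
\end{proof}

\subsection{Arms}
An \emph{arm of order $L$} is a path of nodes $1,\ldots,L-1$ with weights $c_m=m/L$, beginning at a leaf, whose last node is adjacent to a node of weight $1$. The excess of a node $m$ of an arm satisfies
\begin{equation}\label{eq:arm}
\chi_m\geq\begin{cases}
0&\text{if $m$ is inactive},\\
1/(m-1)&\text{if $m$ is inactive and $m-1$ is active},\\
-f_m&\text{if $m$ is active},\\
g_m&\text{if $m$ and $m-1$ are active},
\end{cases}
\end{equation}
with $f_m$ and $g_m$ as in Table~\ref{tab:arms}. These numbers come from Corollary~\ref{cor:node}, using Tables~\ref{tab:finite} and~\ref{tab:affine} and \eqref{eq:half}. For $f_m$ we take the best listed bound with $q,p\leq L/m$, and for $g_m$ the best with $q\leq L/m$ and $p\leq L/(m-1)$.

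\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|l|}
\hline
$\epsilon$&$L$&$f_1,\ldots,f_{L-1}$&$g_2,\ldots,g_{L-1}$&$\ell$\\\hline
$3/11$&2&0.2275&&0.2275\\
&3&0.293, 0.182&0.3&0.182\\
&4&0.375, 0.2275, 0.175&0.25, 0.05&0.1775\\
&5&0.332, 0.27, 0.262, 0.28&0.24, 0.002, $-0.016$&0.284\\\hline
$1/4$&2&0.125&&0.125\\
&3&0.187, 0.06&0.333&0.06\\
&4&0.225, 0.125, 0.04&0.25, 0.125&0.04\\
&6&0.324, 0.187, 0.125, 0.06, 0.084&0.146, 0.09, 0, 0.041&0.084\\\hline
\end{tabular}
\smallskip
\caption{Bounds on the excesses along an arm.}\label{tab:arms}
\end{table}

\begin{lemma}\label{lem:arm}
Let $\Lambda$ be the total excess of an arm, with $\epsilon$, $L$, and $\ell$ as in a row of Table~\ref{tab:arms}. Then $\Lambda\geq-\ell$, and $\Lambda\geq0$ if the last node is inactive. If $\epsilon=\frac3{11}$, $L=5$, and the leaf is active, then $\Lambda\geq-0.106$.
\end{lemma}
\begin{proof}
Divide the active nodes into maximal runs $m,\ldots,m'$. Such a run has total excess at least $-f_m+g_{m+1}+\cdots+g_{m'}$. If $m'<L-1$, the next node contributes at least $1/m'$, and the table shows that the combined sum is positive. At most one run has $m'=L-1$, and $-\ell$ is the least of the bounds for such a run.

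For the last claim, the run $1,2,3,4$ contributes at least $-0.106$. If $1$ and $4$ lie in different runs, then the first run and the node after it contribute at least $0.408>\ell$. If $4$ is inactive, then $\Lambda\geq0$.
\end{proof}

\section{A uniform bound for finite Coxeter groups}\label{sec:finite}

\subsection{Reductions}\label{sec:reductions}
Put $\epsilon=\frac3{11}$. Suppose that Theorem~\ref{thm:finite} fails, and take a counterexample $C\subseteq W$ with $W$ of least rank. Then $W$ is irreducible. By Lemma~\ref{lem:center} we may assume that $\id\in C$ and $\delta_C(\alpha_i)\leq\epsilon$ for all $i$. By minimality, $C$ lies in no proper standard parabolic subgroup, so every $s_j$ occurs in some element of $C$. Hence, for any weighting, all $d_j$ are positive. Since $\lambda\neq0$, equation \eqref{eq:global} gives
\begin{equation}\label{eq:negative}
\sum_i\chi_i=-\sum_j\lambda_jd_j<0.
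\end{equation}
In each type we will choose a weighting for which this fails.

\begin{remark}
The bound $b(C)>1/(2e)$ follows at this point with no case analysis. Take $\epsilon=1/(2e)$ instead, and apply Proposition~\ref{prop:mean} at an active node with $p=q=\mu_i$ and $k=\lceil\sigma\rceil$. Then $F_k(\sigma)\leq\sigma(1+1/\sigma)^{k-\sigma}\leq k$, so $h_i\geq\mu_i$. Thus all excesses are nonnegative, contrary to \eqref{eq:negative}.
\end{remark}

\begin{lemma}\label{lem:four}
At least four nodes are active.
\end{lemma}
\begin{proof}
Let $a\geq1$ be the number of active nodes. Every $w\in C\setminus\{\id\}$ inverts the simple root of some active node, so $a\epsilon\geq\sum_i\delta_C(\alpha_i)\geq1-1/|C|\geq a/(a+1)$. This excludes $a\leq2$. If $a=3$, then two active nodes $i,j$ are nonadjacent, as the diagram is a tree. Then $s_is_j\in C$ inverts two simple roots, and we get the contradiction $3\epsilon\geq1$.
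\end{proof}

The remaining types are $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, and $H_4$. In types $D$ and $E$ we need a vertex beyond those used in \eqref{eq:reach}.

\begin{lemma}\label{lem:vertex}
Suppose that $W$ is simply laced. For each node $j$ there are an element $w\in C$ and a root $\gamma$ with $[\gamma]_j=1$ such that $w^{-1}\omega_j^\vee=\omega_j^\vee-\gamma^\vee$. In particular, $\mu_j(\omega_j^\vee-\gamma^\vee)\in\O_c(C)$.
\end{lemma}
\begin{proof}
A shortest $w\in C$ in which $s_j$ occurs has the form $s_jw'$, where $s_j$ does not occur in $w'$. As $w'$ fixes $\omega_j^\vee$, the root $\gamma=(w')^{-1}\alpha_j$ has the required properties.
\end{proof}

\subsection{The branch node in type $E$}\label{sec:E}
The diagram of $E_n$ consists of a branch node $0$, a leaf $x$ adjacent to $0$, a path $0,y,z$, and a third path with $L-1$ further nodes, where $L=n-3$. Set
\[
c_0=1,\qquad c_x=\tfrac12,\qquad c_y=\tfrac23,\qquad c_z=\tfrac13,
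\]
and weight the third path as an arm of order $L$, which we call the \emph{long arm}. Then $\lambda_j=0$ for $j\neq0$, while $\eta\coloneqq\lambda_0=\frac1L-\frac16$ equals $\frac16,\frac1{12},\frac1{30}$ for $n=6,7,8$. So this is a weighting.

Rows $(1,1)$, $(1,\frac32)$, and $(1,2)$ give $\chi_0\geq-0.1$ always, $\chi_0\geq0.136$ if $y$ is active, and $\chi_0\geq0.363$ if $x$ is active. These bounds also hold when $0$ is inactive, since then $h_0\geq p_0$. Combining them with Lemma~\ref{lem:arm} for the two shorter arms, we obtain
\begin{align}
\chi_0+\chi_x&\geq-0.1,&\chi_0+\chi_x&\geq0.135\ \text{ if $y$ is active},\label{eq:0x}\\
\chi_0+\chi_y+\chi_z&\geq-0.1,&\chi_0+\chi_y+\chi_z&\geq0.181\ \text{ if $x$ is active}.\label{eq:0yz}
\end{align}

\begin{lemma}\label{lem:branch}
The quantity $\Sigma=\chi_0+\chi_x+\chi_y+\chi_z+\eta d_0$ is at least $0.21$ in type $E_6$, at least $0.18$ in type $E_7$, and at least $0.11$ in type $E_8$.
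\end{lemma}
\begin{proof}
Suppose first that $z$ is active. If $y$ is inactive, then \eqref{eq:arm} and \eqref{eq:0x} give $\Sigma\geq1-0.293-0.1$. If $y$ is active, we use \eqref{eq:local} at $y$ and $z$ to write $d_0=(h_y-\frac32)+2(h_z-3)+3d_z$. By rows $(\frac32,3)$ and $(3,3)$,
\begin{align*}
\chi_y+\chi_z+\eta d_0&=(\tfrac23+\eta)(h_y-\tfrac32)+(\tfrac13-\eta)(h_z-3)+3\eta(h_z+d_z-3)\\
&\geq0.007+1.14\eta.
\end{align*}
So $\Sigma\geq0.142+1.14\eta$ by \eqref{eq:0x}, which suffices in all three types.

Now suppose that $z$ is inactive, so that $\chi_z\geq0$. Take $\gamma$ from Lemma~\ref{lem:vertex} with $j=z$. The integers
\[
\langle\alpha_x,\gamma^\vee\rangle=2[\gamma]_x-[\gamma]_0,\qquad\langle\alpha_y,\gamma^\vee\rangle=2[\gamma]_y-[\gamma]_0-1
\]
have opposite parities, so one is nonzero. As $\mu_z=3$, one of $p_x,q_x,p_y,q_y$ is at least $3$.

Suppose that $\max(p_y,q_y)\geq3$. If $y$ is inactive, then $\chi_y\geq1$ and $\Sigma\geq0.9$. If $y$ is active, then row $(\frac32,3)$ or $(3,\frac32)$ gives $\chi_y\geq0.08$, and $\Sigma\geq0.215$ by \eqref{eq:0x}.

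Suppose finally that $\max(p_x,q_x)\geq3$. If $x$ is inactive, then $\chi_x\geq0.5$, and $\Sigma\geq0.4$ by \eqref{eq:0yz}. If $x$ is active, we use \eqref{eq:local} at $x$ to write $d_0=h_x-2+2d_x$, so that
\[
\chi_x+\eta d_0=(\tfrac12-\eta)(h_x-2)+2\eta(h_x+d_x-2).
\]
When $p_x\geq3$, row $(\frac32,3)$ and \eqref{eq:0yz} give $\Sigma\geq0.156+0.76\eta$. When $q_x\geq3$, row $(3,2)$ and \eqref{eq:0yz} give $\Sigma\geq0.064+1.4\eta$. Both bounds suffice in all three types.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $C$ be the counterexample of Section~\ref{sec:reductions}. We contradict \eqref{eq:negative} in each remaining type.

\textbf{Type $A_n$.} Take all weights equal to $1$. By Lemma~\ref{lem:KS}, every excess is nonnegative.

\textbf{Type $B_n$.} Let $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_n$. Take all weights equal to $1$, so that $\lambda=e_1$. A long root has coefficient $0$ or $\pm2$ at $\alpha_n$. So Lemma~\ref{lem:KS} applies with $J=\{1,\ldots,n-1\}$ and gives $\chi_i\geq0$ for $i<n$. If $n$ is inactive, then $\chi_n\geq0$. If it is active, then $p_{n-1}\geq2$, and $\chi_{n-1}+\chi_n\geq0.363-0.1$. In both cases $\sum_i\chi_i\geq0$.

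\textbf{Type $D_n$.} Let $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_{n-1}+e_n$. Let $m$ be the minimum of $3$ and the least active index. Lemma~\ref{lem:four} gives $m\leq n-3$. Take $\lambda=(e_1+\cdots+e_m)/m$, that is,
\[
c_i=\min(i/m,1)\quad(i\leq n-2),\qquad c_{n-1}=c_n=\tfrac12.
\]
Then \eqref{eq:negative} reads $\sum_i\chi_i=-d_m/m<0$. The nodes $i<m$ are inactive, and Lemma~\ref{lem:KS} applies with $J=\{m,\ldots,n-2\}$ because $\mu_j\geq\frac32$ outside $J$. Hence $\chi_i\geq0$ for $i\leq n-2$, and one of $n-1,n$ must be active. Therefore $p_{n-2}\geq2$ and
\[
\chi_{n-2}\geq0.363,\qquad\chi_{n-1}\geq-0.2275,\qquad\chi_n\geq-0.2275.
\]
Our lower bounds for the excesses add up to $-0.092$.

If $m\leq2$, then $m$ is active, and Lemma~\ref{lem:KS} gives
\[
\chi_m+\frac{d_m}m=\left(1-\frac1m\right)(h_m-1)+\frac1m(h_m+d_m-1)\geq\frac3{22}>0.092,
\]
a contradiction. If $m=3$, then by Lemma~\ref{lem:vertex} some $w\in C$ has $w^{-1}\omega_1^\vee\neq\omega_1^\vee$. This point is not dominant and $\mu_1=3$, so some node $i$ has $q_i\geq3$. That node is active, so $i\geq3$. Row $(\frac32,1)$ if $i\leq n-3$, or row $(3,2)$ if $i\geq n-2$, raises our lower bound for $\chi_i$ by at least $0.1$. This is again a contradiction.

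\textbf{Types $F_4$ and $H_4$.} All four nodes are active by Lemma~\ref{lem:four}. Number them along the path so that $\alpha_1,\alpha_2$ are long in $F_4$, and so that the edge labelled $5$ joins $3$ and $4$ in $H_4$. Let $\varphi=(1+\sqrt5)/2$. Take $c=(\frac13,\frac23,1,c_4)$, with $c_4=\frac12$ in $F_4$ and $c_4=\varphi/2$ in $H_4$. Then $\lambda_j=0$ for $j\neq3$, while $\lambda_3$ is $\frac16$ or $\frac43-\frac12\varphi^2>0$, respectively. In both types $p_3\geq2$ by \eqref{eq:reach}, so $\chi_3\geq0.363$. Also $\chi_1+\chi_2\geq0.007$ by \eqref{eq:arm}, and $\chi_4\geq-0.28$ by row $(2,2)$ or $(1,1)$, respectively. The total is positive.

\textbf{Types $E_6$ and $E_7$.} Use the weighting of Section~\ref{sec:E}, and let $\Lambda$ be the total excess of the long arm. Equation \eqref{eq:negative} says that $\Sigma+\Lambda=0$. But by Lemmas~\ref{lem:arm} and~\ref{lem:branch}, this sum is at least $0.21-0.182$ in $E_6$ and at least $0.18-0.1775$ in $E_7$.

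\textbf{Type $E_8$.} Again $\Sigma+\Lambda=0$. Number the long arm $1,2,3,4$ from its leaf. If $1$ is active, then $\Sigma+\Lambda\geq0.11-0.106>0$. So suppose that $1$ is inactive, and take $\gamma$ from Lemma~\ref{lem:vertex} with $j=1$. The only dominant root of $E_8$ is the highest root, whose coefficient at this leaf is $2$. Hence $\langle\alpha_i,\gamma^\vee\rangle\leq-1$ for some node $i$. As $\mu_1=5$, we get $p_i\geq5$, and $p_i\geq10$ if $i=1$.

Suppose that $i$ lies on the long arm. We compare with the bound for $\chi_i$ used in Lemma~\ref{lem:arm}. If $i$ is inactive, then for $i=1,2,3,4$ we now have $\chi_i\geq1,1,2,3$, where the earlier bounds were at most $0,0,\frac12,\frac13$. If $i=2$ is active, row $(\frac52,5)$ replaces $-0.27$ by $0.24$. If $i\in\{3,4\}$ is active, row $(1,5)$ replaces a bound of at most $0.002$ by one of at least $0.63$. In each case we gain at least $0.5$, so $\Lambda>0$ and $\Sigma+\Lambda>0$.

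Otherwise $i\in\{0,x,y,z\}$. We use row $(1,5)$, or row $(\frac52,5)$ when $i=z$, together with \eqref{eq:arm}, \eqref{eq:0x}, and \eqref{eq:0yz}.
\begin{itemize}
\item If $i=0$, then $\Sigma\geq1.72-0.2275-0.182$.
\item If $i=y$, then $\Sigma\geq0.81-0.293-0.1$.
\item If $i=x$, then $\Sigma\geq0.36+0.181$ when $x$ is active, and $\Sigma\geq1.5-0.1$ when it is not.
\item If $i=z$ is active, then $\chi_z\geq0$ and $\Sigma\geq\min(0.3+0.135,\,1-0.1)$.
\item If $i=z$ is inactive, then $\Sigma\geq\frac23+\min(0.135-0.182,\,-0.1)$.
\end{itemize}
Thus $\Sigma>0.4$, while $\Lambda\geq-0.284$. This last contradiction proves the theorem.
\end{proof}

\section{A sharp bound for affine Weyl groups}\label{sec:affine}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We may assume that $W$ is irreducible. Put $\epsilon=\frac14$ and suppose that $b(C)<\epsilon$. By Lemma~\ref{lem:center} we may assume that $\id\in C$ and $\delta_C(\alpha_i)<\epsilon$ for all $i$. Let $\lambda$ be the null root, scaled so that its largest coefficient is $1$. By \cite[Table Aff~1]{Kac}, the nodes of weight less than $1$ are partitioned into arms. In the classical types, each node of weight $1$ carries at most four arms, all of order $2$. In types $\widetilde E_6,\widetilde E_7,\widetilde E_8,\widetilde F_4,\widetilde G_2$ there is one node of weight $1$, and its arms have orders
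\[
(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,4),\quad(3).
\]

We claim that each node $i$ of weight $1$, together with its arms, has nonnegative total excess. By Lemma~\ref{lem:arm}, we need only consider arms whose last node is active. If there are none, it suffices to note that $\chi_i\geq0$ by \eqref{eq:half}. Otherwise let $L$ be their least order. Then $p_i\geq L/(L-1)$, so Corollary~\ref{cor:node} and \eqref{eq:half} give $\chi_i\geq\frac1{2(L-1)}$, whether or not $i$ is active. For $L=2,3,4,6$ this bound is $\frac12,\frac14,\frac16,\frac1{10}$. By Table~\ref{tab:arms}, the arms at $i$ have total excess at least $-0.5$, $-0.18$, $-0.08$, $-0.084$, respectively. This proves the claim.

Some node is active, since $|C|>1$. The bound used at that node is strict by Corollary~\ref{cor:node}. Hence $\sum_i\chi_i>0$, contradicting Lemma~\ref{lem:identity}. Example~\ref{ex:triangle} below shows that the constant is attained.
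\end{proof}

\section{Equality cases}\label{sec:examples}

In type $\widetilde A_n$, $n\geq2$, let $C_n$ be the set of elements inverting no positive root other than simple roots. This set is convex. It consists of the products of distinct, pairwise commuting simple reflections, so its elements correspond to the independent sets of an $(n+1)$-cycle.

\begin{ex}\label{ex:triangle}
The set $C_2$ consists of the identity and the three simple reflections, so $b(C_2)=\frac14$. This is the smallest case of \cite[Example~6.1]{GG}. By Theorem~\ref{thm:affine}, it minimizes the balance constant among non-singleton finite convex sets in all affine Weyl groups.
\end{ex}

\begin{ex}
In type $\widetilde A_n$ with $n\geq3$, every non-singleton finite convex set has $b(C)\geq\frac3{11}$. Otherwise Lemmas~\ref{lem:center} and~\ref{lem:KS}, with $J$ the whole cycle, would give $\sum_i\chi_i>0$. A $5$-cycle has $11$ independent sets, and each node lies in $3$ of them, so $b(C_4)=\frac3{11}$. Thus the constant of Theorem~\ref{thm:finite} is the exact minimum in type $\widetilde A_4$. Here $h_i=1$ at every node, by symmetry and Lemma~\ref{lem:identity}, so Lemma~\ref{lem:KS} is sharp as well.
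\end{ex}

\end{document}
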